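\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Symb}{\mathcal{A}}
\newcommand{\Press}{\mathrm{P}}
\newcommand{\block}{\mathrm{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[A short proof of pressure representation and approximation]{A short proof of pressure representation and poly-time approximation for $\Z^2$ lattice models}
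\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Brice\~no, Marcus and Pavlov proved a pressure representation theorem for nearest-neighbour interactions and deduced poly-time algorithms for the pressure of the $2$-dimensional Potts, Widom-Rowlinson and hard-core models, on both sides of the phase transition. We give a short proof of these results. Each model is written as a random set of defects whose weight factors over clusters, and a single coupling then serves for all three. For the hard-core model, the representation extends to every activity, and the high-activity range of the algorithm grows from $\gamma>468$ to $\gamma>15$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{pressure} $\Press(\Phi)$ of a nearest-neighbour (n.n.) interaction $\Phi$ on $\Z^d$ is the exponential growth rate of its partition function. For $d\geq2$ a closed form is rarely available, and one asks instead for a \emph{poly-time} algorithm: one that, given $N$, computes $\Press(\Phi)$ to within $1/N$ in time polynomial in $N$. The definition alone does not provide one. A transfer matrix handles an $n\times n$ box in time $e^{O(n)}$, but the boundary causes an error of order $1/n$.

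Gamarnik and Katz \cite{GK} overcame this by expressing the pressure through a conditional probability at one site, which converges exponentially fast under strong spatial mixing. Their \emph{pressure representation} was extended by Marcus and Pavlov \cite{MP} and by Brice\~no \cite{B1}, with applications mainly in the uniqueness region. Adams, Brice\~no, Marcus and Pavlov \cite{ABMP} reached the non-uniqueness region by working with the specification in place of a Gibbs measure. Brice\~no \cite{B2} later treated more general groups and weaker modes of convergence, but we know of no other proof of the results of \cite{ABMP} on specific models.

The main result of \cite{ABMP} consists of a general representation theorem, an approximation theorem, and their application to three models on $\Z^2$ \cite[Sections 6 and 9]{ABMP}. We prove all of it (Theorem \ref{rep}, Theorem \ref{approx} and Corollary \ref{main}).

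For the Potts model, the representation holds at every inverse temperature $\beta$, and the algorithm at every $\beta$ except the critical value $\beta_{\rm c}(q)$. The proof in \cite{ABMP} uses an FKG inequality for a reduced spin model and two crossing estimates above $\beta_{\rm c}(q)$, Alexander's ratio strong mixing theorem \cite{Al} below it, and a continuity argument at it. Here, monotonicity gives the representation for all $\beta$ at once. One connectivity bound gives the algorithm above $\beta_{\rm c}(q)$, and duality of the pressure transfers it to the other side. (See Corollary \ref{main}, part 1.)

For the Widom-Rowlinson model, the results hold at explicit low and high activities. At high activity, \cite{ABMP} develops a substitute for the Markov property of the site random-cluster model, based on a theorem of Kesten on connected boundaries. We observe that, by Euler's formula, the weight simply factors over clusters of \emph{vacant} sites. Low and high activity then have the same proof. (See Corollary \ref{main}, part 2.)

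For the hard-core model, \cite{ABMP} covers the activities $\gamma<2.48$ and $\gamma>468$. We obtain the representation for all $\gamma$, again by monotonicity. A Peierls argument with dual circuits in place of lattice animals gives the algorithm for $\gamma>15$. (See Corollary \ref{main}, part 3.)

The common step is Proposition \ref{coupling}: if a weight factors over clusters of defects, then forbidding distant defects affects the origin only through a long cluster. Beyond textbook facts and the four functions theorem, we quote the three decay estimates collected in Theorem \ref{inputs}, all of which are also inputs to \cite{ABMP}. Two of them identify where connectivities decay in the random-cluster model and in Bernoulli percolation. The third is the computer-assisted theorem of \cite{VVY} that produces the number $2.48$. It is used only for the hard-core algorithm at low activity, where we have nothing to add to \cite{ABMP}. Duality makes one intermediate estimate of \cite{ABMP} unnecessary, namely the rate of half-plane convergence for $\beta<\beta_{\rm c}(q)$, and we do not reprove that estimate.

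The simplification comes from the choice of variables, and the individual tools are classical. The telescoping product in Theorem \ref{rep} and the algorithm in Theorem \ref{approx} follow \cite{GK,MP,ABMP}. Weights that factor over clusters are polymer models \cite{GrK}. The coupling is a form of disagreement percolation \cite{BM}; close relatives are the Widom-Rowlinson coupling of \cite{ABMP}, the usual monotone exploration of random-cluster measures, and the continuum coupling of \cite{HH}. For the random-cluster expansions and duality see \cite{Gr,GHM}. The use of Euler's formula for site clusters goes back to Sykes and Essam \cite{SE}, and monotonicity of the bipartite hard-core model is well known \cite{BS}. The shift in the Peierls argument is Dobrushin's \cite{Do}, in the form used in \cite{GaK,BCGRT}.

Sections \ref{prelim} and \ref{models} fix notation and define the models. Section \ref{defects} rewrites the models in terms of defects, and Section \ref{representation} proves the representation theorem. The coupling is constructed in Section \ref{dominance} and applied in Section \ref{convergence}. Section \ref{algorithms} draws the conclusions.

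\section{Definitions and preliminaries}\label{prelim}

\subsection{The lattice}

Sites of $\Z^d$ at Euclidean distance $1$ are \emph{adjacent} and form a \emph{bond}. Sites at $\ell^\infty$-distance $1$ are \emph{$\star$-adjacent}. We write $e_1,\dots,e_d$ for the standard basis, $\one=(1,\dots,1)$, and $\block_n=[-n,n]^d\cap\Z^d$. Let $\succcurlyeq$ be the lexicographic order and $\leq$ the coordinatewise order. For $y,z\geq\zero$, set
\[
S_{y,z}:=\{x\succcurlyeq\zero: -y\leq x\leq z\},\qquad S_n:=S_{n\one,n\one}.
\]
The notation $y,z\to\infty$ means that all coordinates of $y$ and $z$ tend to infinity.

\subsection{Specifications and pressure}

Fix a finite alphabet $\Symb$ and, for each coordinate direction, a set of forbidden ordered pairs of symbols. A configuration is \emph{feasible} if no bond carries a forbidden pair. The set $\Omega$ of feasible configurations on $\Z^d$ is assumed nonempty, and the shifts act on it by $(\sigma_x\omega)(u)=\omega(x+u)$. Restrictions of points of $\Omega$ are called \emph{globally admissible}.

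A \emph{n.n. interaction} $\Phi$ is a shift-invariant real function of configurations on sites and feasible configurations on bonds. For finite $\Lambda$, let $E_\Lambda$ be the sum of $\Phi$ over the sites and bonds contained in $\Lambda$, and $H_\Lambda$ the sum over those that meet $\Lambda$. Define
\[
Z_\Lambda:=\sum_{\theta\in\Symb^\Lambda\text{ feasible}}e^{-E_\Lambda(\theta)},\qquad
\Press(\Phi):=\lim_{n\to\infty}\frac{\log Z_{\block_n}}{|\block_n|};
\]
the limit exists by subadditivity \cite{Ru}. We also put
\[
A_\Phi(\omega):=-\Phi(\omega(\zero))-\sum_{i=1}^d\Phi(\omega(\{\zero,e_i\})).
\]

Given $\omega\in\Omega$, the \emph{specification} $\pi^\omega_\Lambda$ gives probability $e^{-H_\Lambda(\theta)}/Z^\omega_\Lambda$ to each $\theta\in\Omega$ that equals $\omega$ outside $\Lambda$, where $Z_\Lambda^\omega$ is the normalizing constant. For $\Delta\subseteq\Lambda$, conditioning $\pi_\Lambda^\omega$ on $\theta=\omega$ in $\Lambda\setminus\Delta$ gives $\pi^\omega_\Delta$. When $\zero\in\Lambda$, write
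\[
\pi_\Lambda(\omega):=\pi_\Lambda^\omega\big(\theta(\zero)=\omega(\zero)\big),\qquad
\pi_{y,z}:=\pi_{S_{y,z}},\qquad \pi_n:=\pi_{S_n}.
\]
Where the limit exists, set $\hat\pi(\omega):=\lim_n\pi_n(\omega)$ and $\hat I_\pi(\omega):=-\log\hat\pi(\omega)$.

\section{Main models}\label{models}

The three models live on $\Z^2$. Throughout, $q\geq1$ is an integer and $\omega_q$ is the constant configuration with value $q$.

The \emph{Potts model} at inverse temperature $\beta>0$ has alphabet $\{1,\dots,q\}$ and no forbidden pairs. Its interaction $\Phi_\beta$ is $-\beta$ on bonds whose endpoints agree, and zero otherwise. Put $\beta_{\rm c}(q):=\log(1+\sqrt q)$.

The \emph{Widom-Rowlinson model} with activity $\lambda>0$ has alphabet $\{0,1,\dots,q\}$, and two different nonzero symbols may not be adjacent. Its interaction $\Phi_\lambda$ is $-\log\lambda$ on sites with a nonzero symbol, and zero otherwise. With $p_{\rm c}$ the threshold of Bernoulli site percolation on $\Z^2$, put
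\[
\lambda_1(q):=\frac1q\cdot\frac{p_{\rm c}}{1-p_{\rm c}},\qquad
\lambda_2(q):=q^3\cdot\frac{p_{\rm c}}{1-p_{\rm c}}.
\]

The \emph{hard-core model} with activity $\gamma>0$ has alphabet $\{0,1\}$, and two $1$'s may not be adjacent. Its interaction $\Phi_\gamma$ is $-\log\gamma$ on sites with symbol $1$, and zero otherwise. The parity of a site is that of its coordinate sum. As in \cite{ABMP}, $\omega^{(o)}$ has $0$'s on the odd sites and $1$'s on the even sites, and $\omega^{(e)}:=\sigma_{e_1}\omega^{(o)}$.

In the last two models, a site is \emph{vacant} if its symbol is $0$ and \emph{occupied} otherwise.

\section{Defect representations}\label{defects}

\subsection{Weights}

Let $V$ be the vertex set of a finite graph. A \emph{weight} is a function $w:2^V\to[0,\infty)$ with $w(\emptyset)=1$. It defines the law $\mu_w$ of a random set $X\subseteq V$ of \emph{defects}, with $\mu_w(X=A)$ proportional to $w(A)$. Two sets are \emph{separated} if they are disjoint and no vertex of one is adjacent to a vertex of the other.

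\begin{definition}
A weight $w$ is \emph{multiplicative} if $w(A\cup B)=w(A)w(B)$ for all separated $A,B$. A weight $v$ \emph{dominates} $w$ if
\[
w(A)\,v(B)\leq w(A\cap B)\,v(A\cup B)\qquad\text{for all }A,B\subseteq V.
\]
\end{definition}

If adding one vertex to a set multiplies $w$ by at most $r$, then $w(A)\leq w(A\cap B)r^{|A\setminus B|}$, so $v(A)=r^{|A|}$ dominates $w$. In this case $\mu_v$ is Bernoulli percolation with density $r/(1+r)$.

\subsection{Euler's formula}

For a finite set $A$ of bonds, or of sites, let $k(A)$ be the number of finite components left when $A$ is deleted from $\Z^2$. Write $e^*$ for the dual bond crossing a bond $e$. Call two bonds \emph{adjacent} if their duals share an endpoint, that is, if they are sides of the same unit square.

Let $A$ be a finite set of bonds, $T$ a finite set of dual sites containing the endpoints of $A^*$, and $\cl_T(A)$ the number of components of the plane graph $(T,A^*)$. The bounded faces of this graph correspond to the components counted by $k(A)$, so Euler's formula reads
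\begin{equation}\label{euler}
k(A)=|A|-|T|+\cl_T(A).
\end{equation}

\begin{lemma}\label{additive}
On sets of bonds, $k(A)+k(B)\leq k(A\cap B)+k(A\cup B)$. Moreover, $k(A\cup B)=k(A)+k(B)$ if $A,B$ are separated sets of bonds, or sets of sites that are separated for $\star$-adjacency.
\end{lemma}

\begin{proof}
By \eqref{euler}, adding a bond $e$ to $A$ raises $k$ by $1$ if $A^*$ already joins the endpoints of $e^*$, and by $0$ otherwise. This increment is nondecreasing in $A$, and it ignores bonds separated from $A\cup\{e\}$. Both statements about bonds follow.

For a set $A$ of sites, let $\langle A\rangle$ be the set of bonds meeting $A$. Deleting $\langle A\rangle$ isolates the sites of $A$, so $k(A)=k(\langle A\rangle)-|A|$. If $A$ and $B$ are separated for $\star$-adjacency, no unit square has a corner in each. Hence $\langle A\rangle$ and $\langle B\rangle$ are separated, and the statement for bonds applies.
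\end{proof}

In the rest of this section $\Lambda=S_{y,z}\subset\Z^2$. Thus $\zero\in\Lambda$, and $\Lambda^c$ is connected and contains $-e_1$. For each model we give a multiplicative weight $w$, a dominating weight $v$, and a marked vertex $x_0$ whose marginal determines $\pi_\Lambda$.

\subsection{The Potts model}

\begin{proposition}\label{potts-weight}
Let $V$ be the set of bonds meeting $\Lambda$, let $x_0=\{-e_1,\zero\}$, and put
\[
w(A):=t^{|A|}q^{k(A)},\qquad t:=(e^\beta-1)^{-1}.
\]
Then $w$ is multiplicative, $v=w$ dominates it, and $(1-e^{-\beta})\,\pi_\Lambda(\omega_q)=\mu_w(x_0\notin X)$.
\end{proposition}

\begin{proof}
The first two claims are Lemma \ref{additive}. The Boltzmann factor of a bond is $1+t^{-1}\chi$, where $\chi$ indicates that its endpoints agree. Expand the product over $V$, and let $A$ be the set of bonds at which the term $1$ is chosen. The configuration must be constant on each component of $\Z^2$ with $A$ deleted. The infinite component contains $\Lambda^c$ and has colour $q$, and the other components may have any colour. Therefore
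\begin{equation}\label{FK}
Z_\Lambda^{\omega_q}=t^{-|V|}\sum_{A\subseteq V}w(A).
\end{equation}
Keeping only the terms with $x_0\notin A$ replaces the factor of $x_0$ by $t^{-1}\chi$. This multiplies that factor by $1-e^{-\beta}$ if $\theta(\zero)=q$, and by $0$ otherwise.
\end{proof}

Let $T$ be the set of endpoints of $V^*$. By \eqref{euler},
\begin{equation}\label{dualweight}
w(A)=q^{-|T|}\,(qt)^{|A|}\,q^{\cl_T(A)}.
\end{equation}
In other words, $X^*$ follows the free random-cluster measure on $(T,V^*)$ with cluster weight $q$ and bond parameter $p=qt/(1+qt)$. The same identity gives the classical duality of the pressure.

\begin{lemma}\label{duality}
If $(e^\beta-1)(e^{\beta^*}-1)=q$, then
\[
\Press(\Phi_\beta)=\Press(\Phi_{\beta^*})+2\log(e^\beta-1)-\log q.
\]
\end{lemma}

\begin{proof}
Identity \eqref{FK} only needs $\Lambda^c$ to be connected, so it holds for $\Lambda=\block_n$. Then $(T,V^*)$ is a square box with $(2n+2)^2$ sites. Since $e^{\beta^*}-1=qt$, the same expansion shows that the partition function of this box for $\Phi_{\beta^*}$ is $Z_T=\sum_A(qt)^{|A|}q^{\cl_T(A)}$. Hence $Z^{\omega_q}_{\block_n}=t^{-|V|}q^{-|T|}Z_T$. Take logarithms and divide by $|\block_n|$. We have $|V|\sim2|\block_n|$ and $|T|\sim|\block_n|$, while a boundary condition or an extra row and column changes a logarithm by $O(n)$.
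\end{proof}

\subsection{The Widom-Rowlinson model}

For $A\subseteq\Lambda$, let $\kappa(A)$ count the components of $A$ that have no neighbour in $\Lambda^c$.

\begin{proposition}\label{wr-weight}
Let $V=\Lambda$ and $x_0=\zero$. In both of the following cases, $w$ is multiplicative and $v$ dominates it.
\begin{enumerate}
\item With ordinary adjacency, $w(A):=\lambda^{|A|}q^{\kappa(A)}$ and $v(A):=(q\lambda)^{|A|}$. Here $\pi_\Lambda(\omega_q)=\mu_w(x_0\in X)$.
\item With $\star$-adjacency, $w(A):=\lambda^{-|A|}q^{k(A)}$ and $v(A):=(q^3/\lambda)^{|A|}$. Here $\pi_\Lambda(\omega_q)=\mu_w(x_0\notin X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under $\pi_\Lambda^{\omega_q}$, each component of the occupied set $O\subseteq\Lambda$ has a single colour, which is forced to be $q$ exactly when the component has a neighbour in $\Lambda^c$. So the law of $O$ is proportional to $\lambda^{|O|}q^{\kappa(O)}$, and $\theta(\zero)=q$ if and only if $\zero\in O$.

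For (1), take $X=O$. The function $\kappa$ is additive over separated sets, and adding a site raises it by at most $1$.

For (2), take $X=\Lambda\setminus O$, so that $\kappa(O)=k(X)$. Lemma \ref{additive} gives multiplicativity. Deleting one more site splits a component into at most four pieces, so it raises $k$ by at most $3$.
\end{proof}

\subsection{The hard-core model}

Call a set $A\subseteq\Z^2$ \emph{closed} if it contains all four neighbours of each of its odd sites. Write $A_\even$ and $A_\odd$ for its even and odd parts.

\begin{proposition}\label{hc-weight}
Let $V=\Lambda$ with ordinary adjacency, and $x_0=\zero$. Put $w(A):=\gamma^{|A_\odd|-|A_\even|}$ if $A$ is closed, and $w(A):=0$ otherwise. Under $\pi_\Lambda^{\omega^{(o)}}$, the set $X$ of sites where $\theta\neq\omega^{(o)}$ has law $\mu_w$, so $\pi_\Lambda(\omega^{(o)})=\mu_w(x_0\notin X)$. The weight $w$ is multiplicative, and $v=w$ dominates it.
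\end{proposition}

\begin{proof}
The occupied sites are the odd sites in $X$ and the even sites outside $X$. Hence $\theta$ is feasible exactly when $X$ is closed, and its weight relative to $\omega^{(o)}$ is $w(X)$. A union of two separated sets is closed if and only if both are. Unions and intersections of closed sets are closed, and the exponent of $\gamma$ is a sum over sites. This gives the last two claims.
\end{proof}

\section{Pressure representation}\label{representation}

In this section $d$ is arbitrary. The hypotheses are expressed in the following terms, taken from \cite{ABMP}.

\begin{definition}
The space $\Omega$ satisfies the \emph{square block D-condition} if there are integers $r_m\geq0$ with $r_m/m\to0$ and the following property: any two globally admissible configurations, one on $\block_m$ and one on a finite subset of $\block_{m+r_m}^c$, occur together in a point of $\Omega$. For a probability measure $\nu$ on $\Omega$, let
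\[
c_\pi(\nu):=\inf\{\pi_\Lambda(\omega):\Lambda\ni\zero\text{ finite},\ \omega\in\supp\nu\}.
\]
\end{definition}

A symbol is \emph{safe} if it belongs to no forbidden pair. Each of the three models has a safe symbol.

\begin{lemma}\label{safe}
If there is a safe symbol, then the square block D-condition holds and $c_\pi(\nu)>0$ for every $\nu$.
\end{lemma}

\begin{proof}
For the first claim, take $r_m=1$ and put the safe symbol at all unspecified sites. For the second, modify a configuration $\theta$ in the support of $\pi_\Lambda^\omega$ by writing $\omega(\zero)$ at $\zero$ and the safe symbol at the neighbours of $\zero$ in $\Lambda$. The result is feasible. This map is at most $|\Symb|^{2d+1}$-to-one and changes $H_\Lambda$ by a bounded amount, uniformly in $\Lambda$ and $\omega$.
\end{proof}

The next fact is standard (see \cite{Ru}); we include the proof for completeness.

\begin{lemma}\label{boundary}
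Assume the square block D-condition. Along the sequence $n=m+r_m$, we have $|\block_n|^{-1}\log Z^\omega_{\block_n}\to\Press(\Phi)$ uniformly in $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $\hat Z_m$ be the part of the sum $Z_{\block_m}$ coming from globally admissible configurations. By the D-condition, each of these extends to a point of $\Omega$ that agrees with $\omega$ on the sites outside $\block_n$ adjacent to $\block_n$. We may replace that point by $\omega$ everywhere outside $\block_n$. Thus, uniformly in $\omega$,
\[
\log\hat Z_m-o(|\block_n|)\leq\log Z^\omega_{\block_n}\leq\log Z_{\block_n}+o(|\block_n|).
\]
It remains to bound $\hat Z_m$ from below. Fix $m$. By compactness, there is $s$ such that every feasible configuration on $\block_{m+s}$ is globally admissible on $\block_m$. Tile $\Z^d$ by translates of $\block_m$. All but $O_m(\ell^{d-1})$ sites of $\block_\ell$ lie in tiles whose $s$-neighbourhood is inside $\block_\ell$. Dropping the bonds between tiles gives
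\[
\log Z_{\block_\ell}\leq\frac{|\block_\ell|}{|\block_m|}\big(\log\hat Z_m+O(m^{d-1})\big)+O_m(\ell^{d-1}).
\]
Letting $\ell\to\infty$, we get $|\block_m|^{-1}\log\hat Z_m\geq\Press(\Phi)-O(1/m)$.
\end{proof}

\begin{theorem}\label{rep}
Let $\Phi$ be a n.n. interaction such that $\Omega$ satisfies the square block D-condition. Let $\nu$ be a shift-invariant probability measure on $\Omega$ with $c_\pi(\nu)>0$. If $\pi_{y,z}\to\hat\pi$ $\nu$-almost everywhere as $y,z\to\infty$, then
\[
\Press(\Phi)=\int\big(\hat I_\pi+A_\Phi\big)\,d\nu.
\]
\end{theorem}

This contains the theorem of \cite{ABMP}, where the convergence is assumed uniform on $\supp\nu$.

\begin{proof}
Reveal the sites of $\block_n$ in lexicographic order. Just before $x$ is revealed, the unrevealed set is $x+S_{n\one+x,\,n\one-x}$. So the probability of seeing $\omega$ throughout $\block_n$ is
\[
\frac{e^{-H_{\block_n}(\omega)}}{Z^\omega_{\block_n}}=\prod_{x\in\block_n}\pi_{n\one+x,\,n\one-x}(\sigma_x\omega).
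\]
Put $F(y,z):=-\int\log\pi_{y,z}\,d\nu$. Taking logarithms and using the invariance of $\nu$,
\[
\int\frac{\log Z^\omega_{\block_n}}{|\block_n|}\,d\nu(\omega)
=\int A_\Phi\,d\nu+O(1/n)+\frac1{|\block_n|}\sum_{x\in\block_n}F(n\one+x,n\one-x).
\]
Since $c_\pi(\nu)>0$, the function $F$ is bounded, and it tends to $\int\hat I_\pi\,d\nu$ as $y,z\to\infty$ by bounded convergence. For each $K$, the proportion of $x\in\block_n$ with $n\one\pm x\geq K\one$ tends to $1$. The last average therefore tends to $\int\hat I_\pi\,d\nu$, and Lemma \ref{boundary} identifies the limit of the left side.
\end{proof}

\section{Stochastic dominance and connectivity decay}\label{dominance}

\subsection{The coupling}

Let $w$ and $v$ be weights on a finite graph $V$, with $v$ dominating $w$. The four functions theorem \cite{AD} says that the inequality defining domination extends from sets to families $\mathcal F,\mathcal G$ of sets:
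\[
w(\mathcal F)\,v(\mathcal G)\leq w(\mathcal F\wedge\mathcal G)\,v(\mathcal F\vee\mathcal G).
\]
Here weights of families are sums, and $\mathcal F\wedge\mathcal G$ and $\mathcal F\vee\mathcal G$ are the families of pairwise intersections and unions.

Let $A\subseteq B\subseteq U\subseteq V$ and $x\notin U$. Take for $\mathcal F$ the sets that contain $x$ and meet $U$ in $A$, and for $\mathcal G$ the sets that omit $x$ and meet $U$ in $B$. We obtain Holley's comparison
\begin{equation}\label{holley}
\mu_w(x\in X\mid X\cap U=A)\leq\mu_v(x\in X\mid X\cap U=B),
\end{equation}
whenever both conditions have positive probability.

Write $x_0\leftrightarrow U$ for the event that $X$ contains a path from $x_0$ to a vertex of $U$.

\begin{proposition}\label{coupling}
Let $v$ dominate $w$, and let $x_0\in W\subseteq V$.
\begin{enumerate}
\item If $v=w$, then $\mu_w(x_0\in X\mid X\subseteq W)\leq\mu_w(x_0\in X)$.
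\item If $w$ is multiplicative, then
\[
\big|\mu_w(x_0\in X)-\mu_w(x_0\in X\mid X\subseteq W)\big|\leq\mu_v(x_0\leftrightarrow V\setminus W).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply \eqref{holley} with $U=V\setminus W$ and $A=\emptyset$, and average over $B$.

For (2), we construct sets $X$, $X'$, $Y$ with laws $\mu_w$, $\mu_w(\,\cdot\mid X\subseteq W)$, $\mu_v$, revealing one vertex at a time. At each vertex, the three memberships are decided from their conditional probabilities, using one common uniform random variable. Begin with the vertices of $V\setminus W$, none of which belongs to $X'$. After that, as long as some unrevealed vertex is adjacent to a revealed vertex of $Y$, reveal the first such vertex in a fixed order. By \eqref{holley} and induction, $X\cup X'\subseteq Y$ on the revealed set. Also, every revealed vertex of $Y$ is joined to $V\setminus W$ within $Y$.

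Let $U$ be the revealed set when the process stops. Then $V\setminus U$ is separated from $Y\cap U$, and hence from $X\cap U$ and $X'\cap U$. By multiplicativity, the conditional laws of $X\setminus U$ and $X'\setminus U$ are both proportional to $w$ on the subsets of $V\setminus U$. We choose these two sets equal, and complete $Y$ according to its conditional law. Each step uses the correct conditional laws at vertices determined by the earlier steps, so the three marginals are as required.

If $X$ and $X'$ differ at $x_0$, then $x_0\in Y\cap U$, so $Y$ joins $x_0$ to $V\setminus W$.
\end{proof}

\subsection{Known decay estimates}

\begin{theorem}\label{inputs}
In each of the following cases there are $C,\alpha>0$, depending only on the parameters, for which the stated bound holds.
\begin{enumerate}
\item \textup{(\cite[Theorem 2]{BD})} Let $q\geq1$ and $p<\sqrt q/(1+\sqrt q)$. Under the free random-cluster measure on any finite subgraph of $\Z^2$, two sites $u,u'$ are connected with probability at most $Ce^{-\alpha\|u-u'\|_\infty}$.
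\item \textup{(\cite{Me,AB,Rus})} Consider Bernoulli site percolation on $\Z^2$, either with ordinary adjacency and density below $p_{\rm c}$, or with $\star$-adjacency and density below $1-p_{\rm c}$. The origin is connected to $\block_{n-1}^c$ with probability at most $Ce^{-\alpha n}$.
\item \textup{(\cite{VVY})} For the hard-core model on $\Z^2$ with $\gamma<2.48$, if $\zero\in\Lambda$ and $\omega,\omega'\in\Omega$ agree on $\block_n\setminus\Lambda$, then
\[
\big|\pi_\Lambda^\omega(\theta(\zero)=1)-\pi_\Lambda^{\omega'}(\theta(\zero)=1)\big|\leq Ce^{-\alpha n}.
\]
\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{BD} for the infinite-volume measure, which stochastically dominates every finite free measure \cite[Chapter 4]{Gr}.

\section{Convergence of \texorpdfstring{$\pi_n$}{pi n} in the three models}\label{convergence}

\begin{proposition}\label{monotone}
The limit of $\pi_{y,z}(\omega)$ as $y,z\to\infty$ exists for the Potts model at every $\beta>0$ with $\omega=\omega_q$, and for the hard-core model at every $\gamma>0$ with $\omega=\omega^{(o)}$.
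\end{proposition}

\begin{proof}
In Propositions \ref{potts-weight} and \ref{hc-weight}, enlarging $\Lambda$ enlarges $V$ without changing the formula for $w$. So the measure for a smaller $\Lambda$ is obtained by conditioning $X$ to lie in the smaller vertex set. By Proposition \ref{coupling}(1), $\pi_{y,z}(\omega)$ is nonincreasing in $y$ and $z$.
\end{proof}

We say that \emph{exponential convergence holds at $\omega$} if there are $C,\alpha>0$ with
\begin{equation}\label{EC}
|\pi_n(\omega)-\pi_{y,z}(\omega)|\leq Ce^{-\alpha n}\qquad\text{for all }n\geq1\text{ and }y,z\geq n\one.
\end{equation}

Take any of the four weights of Section \ref{defects}, with $\Lambda=S_{y,z}$, $y,z\geq n\one$ and $n\geq2$. Let $W$ consist of the sites or bonds of $V$ that lie in $\block_{n-1}$. Since $\Lambda\cap\block_n=S_n$, neither $W$ nor the restriction of $w$ to subsets of $W$ depends on $y,z$. Hence $\mu_w(x_0\in X\mid X\subseteq W)$ does not depend on $y,z$ either. By Proposition \ref{coupling}(2) and the triangle inequality, \eqref{EC} follows once we know that
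\begin{equation}\label{goal}
\mu_v(x_0\leftrightarrow V\setminus W)\text{ decays exponentially in $n$, uniformly in $y,z\geq n\one$.}
\end{equation}

\subsection{The Potts model}

\begin{theorem}\label{potts-decay}
For $\beta>\beta_{\rm c}(q)$, exponential convergence holds at $\omega_q$.
\end{theorem}

\begin{proof}
Here $qt<\sqrt q$, so by \eqref{dualweight}, Theorem \ref{inputs}(1) applies to $X^*$. If $x_0\leftrightarrow V\setminus W$, then $X^*$ joins $(-\frac12,\frac12)$ to one of the $O(n)$ dual sites of $\ell^\infty$-norm $n-\frac12$. This has probability $O(ne^{-\alpha n})$, which proves \eqref{goal}.
\end{proof}

\subsection{The Widom-Rowlinson model}

\begin{theorem}\label{wr-decay}
For $\lambda<\lambda_1(q)$ and for $\lambda>\lambda_2(q)$, exponential convergence holds at $\omega_q$.
\end{theorem}

\begin{proof}
If $\lambda<\lambda_1(q)$, use Proposition \ref{wr-weight}(1): $\mu_v$ is Bernoulli with density $q\lambda/(1+q\lambda)<p_{\rm c}$. If $\lambda>\lambda_2(q)$, use Proposition \ref{wr-weight}(2): $\mu_v$ is Bernoulli with density $q^3/(q^3+\lambda)<1-p_{\rm c}$. In both cases Theorem \ref{inputs}(2) gives \eqref{goal}.
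\end{proof}

\subsection{The hard-core model}

\begin{theorem}\label{hc-decay}
For $\gamma>15$ and for $\gamma<2.48$, exponential convergence holds at $\omega^{(o)}$.
\end{theorem}

\begin{proof}
\textbf{Part I: $\gamma>15$.} We verify \eqref{goal} for the weight of Proposition \ref{hc-weight}. When $\zero\in X$, let $D$ be the component of $\zero$ in $X$ together with the finite components of its complement. Then $D\subseteq\Lambda$, because $\Lambda^c$ is connected and infinite. Both $D$ and $D^c$ are connected, so the bonds leaving $D$ are dual to a circuit, which determines $D$. Each such bond goes from a site of $X$ to a site outside $X$. Since $X$ is closed,
\begin{equation}\label{contour}
\begin{gathered}
\text{every bond leaving $D$ goes from a vacant even site of $D$}\\
\text{to a vacant odd site of $D^c$.}
\end{gathered}
\end{equation}
For each of the four unit vectors $e$, translation by $e$ thus maps $D_\odd$ into $D_\even$, and it misses exactly those $u\in D$ with $u-e\notin D$. So precisely $m:=|D_\even|-|D_\odd|$ bonds leave $D$ in each direction, and the circuit has length $4m$.

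We first bound the probability of a given $D$. Let $F:=\{u\in D:u-e_1\notin D\}$, a set of $m$ even sites. From a configuration $\theta$ that produces $D$, form $2^m$ configurations $\theta'$ by
\[
\theta'=\theta\text{ on }D^c,\qquad \theta'(u)=\theta(u-e_1)\text{ on }D\setminus F,\qquad \theta'\text{ arbitrary on }F.
\]
Each $\theta'$ is feasible. Indeed, bonds inside $D^c$ or inside $D\setminus F$ are copied from $\theta$, bonds leaving $D$ have a vacant outer endpoint, and no bond lies inside $F$. If $u\in F$ is adjacent to $u'\in D\setminus F$, then the bond from $u'-e_1$ to $u-e_1$ leaves $D$, so $\theta'(u')=0$. By \eqref{contour}, the shift discards only $0$'s. Hence $\theta$ can be recovered from $\theta'$ and $D$, and the total probability of the $2^m$ images is $(1+\gamma)^m$ times that of $\theta$. It follows that $D$ occurs with probability at most $(1+\gamma)^{-m}$.

Next we count the sets $D$ with a given $m$. Every row or column that meets $D$ contains a bond leaving $D$ in each of its two directions, so $D$ meets at most $m$ rows and at most $m$ columns. Consequently, $\zero\leftrightarrow V\setminus W$ forces $m>n$, and the circuit crosses a bond $\{je_1,(j+1)e_1\}$ with $0\leq j<m$. The circuit turns at every step, since two consecutive collinear dual bonds would have adjacent even sites on their inner side. There are therefore at most $m2^{4m}$ circuits, and
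\[
\mu_w(\zero\leftrightarrow V\setminus W)\leq\sum_{m>n}m\Big(\frac{16}{1+\gamma}\Big)^m.
\]
This decays exponentially when $\gamma>15$.

\smallskip\noindent
\textbf{Part II: $\gamma<2.48$.} As in \cite{ABMP}, condition on the configuration in $S_{y,z}\setminus S_n$. This writes $\pi_{y,z}(\omega^{(o)})$ as an average of numbers $\pi^{\omega'}_{S_n}(\theta(\zero)=1)$, with $\omega'=\omega^{(o)}$ on $\block_n\setminus S_n$. Now apply Theorem \ref{inputs}(3).
\end{proof}

\section{Poly-time approximation of the pressure}\label{algorithms}

The interaction is fixed, and the input of the algorithm is $N$. In statements about algorithms, the finitely many Boltzmann factors $e^{-\Phi(\cdot)}$ are understood to be poly-time computable, or to be supplied by an oracle.

\begin{theorem}\label{approx}
Let $\Phi$ be a n.n. interaction such that $\Omega$ satisfies the square block D-condition. Let $\mathrm O\subseteq\Omega$ be a finite orbit of the shifts, whose uniform measure $\nu$ has $c_\pi(\nu)>0$. If exponential convergence holds at every point of $\mathrm O$, then
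\[
\Press(\Phi)=\frac1{|\mathrm O|}\sum_{\omega\in\mathrm O}\big(\hat I_\pi(\omega)+A_\Phi(\omega)\big),
\]
and, when $d=2$, there is a poly-time algorithm for $\Press(\Phi)$.
\end{theorem}

\begin{proof}
By \eqref{EC}, $\pi_{y,z}$ converges on $\mathrm O$, so Theorem \ref{rep} gives the formula. Also
\[
|\log\pi_n(\omega)-\log\hat\pi(\omega)|\leq Ce^{-\alpha n}/c_\pi(\nu),
\]
so it suffices to compute $\log\pi_n(\omega)$ to within $1/(3N)$ for a suitable $n=O(\log N)$.

The number $\pi_n(\omega)$ is a ratio of two sums over configurations on $S_n$. For $d=2$, this set has $n+1$ columns of at most $2n+1$ sites. Summing over one column at a time evaluates both sums in $e^{O(n)}=N^{O(1)}$ arithmetic operations. The sums are polynomials of degree $O(n^2)$ in the Boltzmann factors, with nonnegative coefficients. A relative error $\delta$ in the factors therefore changes $\log\pi_n(\omega)$ by $O(n^2\delta)$, and rational approximations with $O(\log N)$ digits are enough.
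\end{proof}

\begin{corollary}\label{main}
The following statements hold on $\Z^2$.
\begin{enumerate}
\item For the Potts model and every $\beta>0$,
\[
\Press(\Phi_\beta)=\hat I_\pi(\omega_q)+2\beta.
\]
There is a poly-time algorithm for $\Press(\Phi_\beta)$ if $\beta\neq\beta_{\rm c}(q)$.
\item For the Widom-Rowlinson model with $\lambda<\lambda_1(q)$ or $\lambda>\lambda_2(q)$,
\[
\Press(\Phi_\lambda)=\hat I_\pi(\omega_q)+\log\lambda,
\]
and there is a poly-time algorithm for $\Press(\Phi_\lambda)$.
\item For the hard-core model and every $\gamma>0$,
\[
\Press(\Phi_\gamma)=\tfrac12\hat I_\pi(\omega^{(o)})+\tfrac12\log\gamma.
\]
There is a poly-time algorithm for $\Press(\Phi_\gamma)$ if $\gamma<2.48$ or $\gamma>15$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the orbit $\{\omega_q\}$ in the first two models and $\{\omega^{(o)},\omega^{(e)}\}$ in the third. Lemma \ref{safe} supplies the D-condition and the positivity of $c_\pi(\nu)$. The values of $A_\Phi$ at $\omega_q$, $\omega_q$ and $\omega^{(o)}$ in the three models are $2\beta$, $\log\lambda$ and $\log\gamma$. The point $\omega^{(e)}$ contributes nothing: $A_\Phi(\omega^{(e)})=0$, and its occupied site $-e_1$ forces $\pi_{y,z}(\omega^{(e)})=1$.

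The formulas in (1) and (3) now follow from Theorem \ref{rep} and Proposition \ref{monotone}. Theorem \ref{approx}, with Theorems \ref{potts-decay}, \ref{wr-decay} and \ref{hc-decay}, gives the algorithm in (1) for $\beta>\beta_{\rm c}(q)$, all of (2), and the algorithms in (3). Finally, if $\beta<\beta_{\rm c}(q)$, then $e^{\beta^*}-1=q/(e^\beta-1)>\sqrt q$. So $\beta^*>\beta_{\rm c}(q)$, and Lemma \ref{duality} computes $\Press(\Phi_\beta)$ from $\Press(\Phi_{\beta^*})$.
\end{proof}

\begin{remark}
As in \cite{ABMP}, the algorithm and its polynomial depend on the parameters through the constants in \eqref{EC}. We have not optimized the number $15$. Blanca, Chen, Galvin, Randall and Tetali \cite{BCGRT} count hard-core contours much more precisely in their proof of phase coexistence for $\gamma>5.3506$.
\end{remark}

\end{document}
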